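\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Star}{\mathrm{Star}}
\newcommand{\Line}{\mathrm{line}}
\newcommand{\pen}{\mathrm{pen}}
\newcommand{\one}{\mathbf{1}}

\title{\large\bf A SHORT CLASSIFICATION OF CAMERON -- LIEBLER LINE CLASSES IN ${\rm PG}(n,4)$, $n\geqslant 3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $\cL$ be a set of lines of $PG(n,q)$, $n\geqslant 3$, with characteristic function $\chi$. It is called a {\it Cameron -- Liebler line class} with parameter $x$ if, for every line $l$, the number of lines of $\cL\setminus\{l\}$ meeting $l$ is
$$(q+1)x+(q^{n-1}+\ldots+q^2-1)\chi(l).$$
The notion comes from the work of Cameron and Liebler \cite{CL} on orbits of collineation groups; equivalent definitions can be found in \cite{Penttila,DrudgeThesis}. The following classes and their complements are called {\it trivial}:
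\smallskip

-- the empty set,
\smallskip

-- the {\it star} $\Star(P)$, consisting of all lines on a point $P$,
\smallskip

-- the set $\Line(H)$ of all lines of a hyperplane $H$,
\smallskip

-- the union $\Star(P)\cup\Line(H)$, where $P\notin H$.
\smallskip

Contrary to a conjecture in \cite{CL}, there are non-trivial classes in $PG(3,q)$. They were found by Drudge \cite{Drudge} for $q=3$, by Bruen and Drudge \cite{BD} for all odd $q$, and by Govaerts and Penttila \cite{GP} for $q=4$, $x=7$. Govaerts and Penttila also excluded $x\in\{4,5\}$ in $PG(3,4)$. Gavrilyuk and Mogilnykh \cite{GMo} then completed the classification for $q=4$:
\smallskip

\noindent{\it Up to projectivities and complementation, the Govaerts -- Penttila class is the only non-trivial Cameron -- Liebler line class in $PG(3,4)$. For $n\geqslant 4$, all Cameron -- Liebler line classes in $PG(n,4)$ are trivial.}
\smallskip

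Their proof enumerates the $5\times5$ matrices (``patterns'') that can describe a class near a line. It also draws on blocking set arguments from \cite{GP}, on earlier results for $x\leqslant 3$, and on several results of \cite{DrudgeThesis}. The later modular equality of Gavrilyuk and Metsch \cite{GMe} disposes of $x\in\{3,4,8\}$, but leaves $x\in\{5,6,7\}$. Gavrilyuk and Matkin \cite{GMa} treated these values by solving, with a computer, Diophantine equations for the numbers of lines with each pattern; for uniqueness they refer to \cite{GMo}. Ihringer \cite{Ihringer} used Ramsey theory to prove triviality for every $q$ when $n$ is sufficiently large; see also the exposition by Filmus \cite{Filmus}. That argument does not reach small dimensions.

In this paper, we prove the whole classification directly from the definition. We need no list of patterns, no results on blocking sets, no earlier classification results and no computer.

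We describe a class by weights on the points such that every line has total weight $0$ or $4$. After passing to the complement if necessary, the weights are integers. On a suitable line through a point of extreme weight, the sum of their squares is then $4$, $8$ or $12$, and such small numbers can be split into squares in very few ways.

Several ingredients are known, although we prove all that we use. Point weights go back to \cite{CL} and are the main tool in \cite{Ihringer,Filmus}. The counting identities and the congruence in Section 2 are forms of results in \cite{Penttila,GMo,GMe,GMa}, as indicated there. Restriction to three-dimensional subspaces is due to Drudge \cite{DrudgeThesis}, and recognizing a hyperplane from the weights that occur on lines is a step in \cite[Section 3]{Filmus}. Our contribution is the set of arguments in Sections 3 and 4, which replace the analysis of patterns, and the short passage to higher dimensions that they allow.

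Section 2 introduces the weights. Section 3 deals with all parameters in $PG(3,4)$ except the complementary values $7$ and $10$, which are the subject of Section 4. Section 5 covers $n\geqslant4$.

\section{Properties of point weights}

From now on $q=4$, and a {\it class} is a Cameron -- Liebler line class. A {\it solid} is a three-dimensional subspace; it has $85$ points and $357$ lines. We write $s(P)=|\Star(P)\cap\cL|$, and $\pen(P,\pi)$ for the set of lines on a point $P$ in a plane $\pi\ni P$. For a set $X$ of points, $\one_X$ is its characteristic function, and, for a real function $w$ on the points, we put
$$w(X)=\sum_{P\in X}w(P),\qquad Q(X)=\sum_{P\in X}w(P)^2.$$

\begin{lemma}\label{Weights}
A set $\cL$ of lines of $PG(n,4)$ is a class with parameter $x$ if and only if there is a real function $w$ on the points, with total sum $4x$, such that $w(l)=4\chi(l)$ for every line $l$. This function is unique.
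\end{lemma}
\begin{proof}
Let $r=4^{n-1}+\ldots+4+1$ be the number of lines on a point. A line $l$ meets $\sum_{P\in l}s(P)-5\chi(l)$ lines of $\cL\setminus\{l\}$, so the definition of a class says that
\begin{equation}\label{Def}
\sum_{P\in l}(s(P)-x)=(r-1)\chi(l)\quad\text{for all } l.
\end{equation}
Suppose that $w$ is as in the statement. Summing $w(l)$ over the lines on $P$ gives
\begin{equation}\label{Degree}
4s(P)=(r-1)w(P)+4x,
\end{equation}
which determines $w$ and implies (\ref{Def}). Conversely, if (\ref{Def}) holds, then the function $w$ defined by (\ref{Degree}) has line sums $4\chi(l)$, and the same summation shows that its total sum is $4x$.
\end{proof}

We call $w$ the {\it weight function} of $\cL$, and we call $\cL$ {\it integral} if all weights are integers. For example, the functions
\begin{equation}\label{Trivial}
0,\qquad 4\cdot\one_P,\qquad 1-\one_H,\qquad 1-\one_H-4\cdot\one_P\quad(P\notin H)
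\end{equation}
belong to the empty class, to $\Star(P)$, and to the complements of $\Line(H)$ and of $\Star(P)\cup\Line(H)$, respectively.

We use the following standard operations on classes.
\smallskip

-- The complement of $\cL$ is a class with weight function $\frac45-w$. For $n=3$, its parameter is $17-x$.
\smallskip

-- The lines of $\cL$ in a solid form a class in that solid, whose weight function is the restriction of $w$.
\smallskip

-- If $\Star(P)$ is disjoint from $\cL$, we may add it to $\cL$. This increases $w(P)$ by $4$ and $x$ by $1$. Likewise, we may remove a star contained in $\cL$. Both operations preserve integrality.
\smallskip

-- A duality of $PG(3,4)$ maps meeting lines to meeting lines, and so it maps a class to a class with the same parameter.
\smallskip

\begin{lemma}\label{Identities}
Let $\cL$ be a class with parameter $x$ in $\Sigma=PG(3,4)$. For a plane $\pi$, put $k_\pi=w(\pi)/4$. Then $|\cL|=21x$, and the following hold.

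\quad$(1)$ For every plane $\pi$ and every point $P\in\pi$,
$$s(P)=5w(P)+x,\qquad |\Line(\pi)\cap\cL|=5k_\pi,$$
$$|\pen(P,\pi)\cap\cL|=w(P)+k_\pi.$$

\quad$(2)$ $Q(\pi)=4k_\pi(5-k_\pi)$ for every plane $\pi$, and $Q(\Sigma)=\frac45x(21-x)$.

\quad$(3)$ For every line $l$,
$$\sum_{\pi\supset l}k_\pi=x+4\chi(l),\qquad
Q(l)=\sum_{\pi\supset l}k_\pi(5-k_\pi)-\frac{x(21-x)}5.$$
\end{lemma}
\begin{proof}
To obtain $|\cL|$ and Statement (1), sum $w(l)=4\chi(l)$ over all lines, over $\Star(P)$, over $\Line(\pi)$ and over $\pen(P,\pi)$.

Let $X$ be a plane or $\Sigma$, so that each point of $X$ is on $\rho=5$ or $\rho=21$ lines of $X$, respectively. Two points lie on exactly one line, so summing $w(l)^2=4w(l)$ over the lines of $X$ gives
$$(\rho-1)Q(X)+w(X)^2=4\rho\,w(X).$$
This is Statement (2).

The five planes on $l$ cover each point of $l$ five times and each other point once. Hence $\sum_{\pi\supset l}w(\pi)=w(\Sigma)+4w(l)$ and $\sum_{\pi\supset l}Q(\pi)=Q(\Sigma)+4Q(l)$, which gives Statement (3).
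\end{proof}

Statement (1) is a form of the point -- plane condition of \cite{Penttila}. The value of $Q(\Sigma)$ corresponds to a count in \cite[Lemma 3.1]{GMa}, and the formula for $Q(l)$ to the quadratic condition on patterns in \cite{GMo}. The congruence in the next proof is the case $q=4$ of the modular equality \cite{GMe}.

\begin{lemma}\label{Integral}
For every class in $PG(n,4)$, either the class or its complement is integral. An integral class in $PG(3,4)$ has $x\in\{0,1,5,6,10,11,15,16\}$.
\end{lemma}
\begin{proof}
By Lemma \ref{Identities}(1), applied in a solid containing a given plane $\pi$, the number $5w(P)$ is an integer congruent to $-|\Line(\pi)\cap\cL|$ modulo $5$ for all $P\in\pi$. Any two points are coplanar, so all the numbers $5w(P)$ have the same residue $c\in\{0,\ldots,4\}$. To find $c$ we may restrict to a solid, so let $n=3$. Then $x=s(P)-5w(P)$ is an integer, and
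$$\sum_P(5w(P)-c)^2=20x(21-x)-40cx+85c^2$$
is divisible by $25$. Dividing by $5$, we get
$$x^2+(2c-1)x+2c^2\equiv0\pmod5.$$
The discriminant is congruent to $c^2+c+1$, which is not a square modulo $5$ for $c=1,2,3$. Thus either $c=0$ and $w$ is integer-valued, or $c=4$ and $\frac45-w$ is integer-valued. If $c=0$, then $x\equiv0$ or $1\pmod5$. Finally, $0\leqslant 21x\leqslant357$.
\end{proof}

We shall also use an elementary fact: a set of points that meets every line in $1$ or $5$ points is a subspace meeting all lines, and so it is a hyperplane or the whole space.

\section{Non-existence of classes with $x\in\{3,4,5,6,8\}$ in $PG(3,4)$}

In this section, $\cL$ is an integral class in $PG(3,4)$.

\begin{theo}\label{NonExistence}
If $x\neq10$, then $x\in\{0,1,15,16\}$ and $w$ is one of the functions $(\ref{Trivial})$. Consequently, every class in $PG(3,4)$ with parameter other than $7$ and $10$ is trivial, and none has parameter $3,4,5,6$ or $8$.
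\end{theo}

We begin with an observation and two lemmas.
\smallskip

\noindent$(*)$ {\it If $x>0$ and no weight is negative, then $\cL$ contains a star.}
\smallskip

\noindent Indeed, some point has positive weight, and then so does every line on it.

\begin{lemma}\label{Five}
We have $x\neq5$.
\end{lemma}
\begin{proof}
Let $x=5$. Since $s(P)=5w(P)+5$, all weights are at least $-1$, and $s(P)$ is never $21$. By $(*)$, the set $N$ of points of weight $-1$ is non-empty.

Let $P\in N$. Then $s(P)=0$, so every plane $\pi$ on $P$ has $k_\pi=1$ by Lemma \ref{Identities}(1). Every line $l$ on $P$ therefore has $w(l)=0$ and, by Lemma \ref{Identities}(3), $Q(l)=5\cdot4-16=4$. Its weights must be $-1,-1,0,1,1$.

Thus every line on a point of $N$ contains exactly one further point of $N$. It follows that $|N|=1+21=22$, and that a plane meeting $N$ contains exactly $1+5=6$ of its points. Any line of $\cL$ misses $N$, so the planes on that line partition $N$ into sets of size $0$ or $6$. But $6$ does not divide $22$.
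\end{proof}

\begin{lemma}\label{SixFifteen}
If $x=6$, then $\cL$ contains a star. If $x=15$, then $\cL$ is disjoint from a star.
\end{lemma}
\begin{proof}
We use Lemma \ref{Identities}(1) and the bounds $0\leqslant s(P)\leqslant21$.

If $x=6$, then $w\geqslant-1$, and by $(*)$ we may assume that $w(P)=-1$ for some $P$. Then $s(P)=1$. Let $l$ be the line of $\cL$ on $P$. Every plane $\pi\supset l$ has $k_\pi=1-w(P)=2$.

If $x=15$, then $w\leqslant1$, and $w(P)=1$ for some $P$ because the total weight is positive. Then $s(P)=20$. Let $l$ be the line on $P$ that is not in $\cL$. Every plane $\pi\supset l$ has $k_\pi=4-w(P)=3$.

In both cases Lemma \ref{Identities}(3) gives $Q(l)=5\cdot6-18=12$, so $Q(l\setminus\{P\})=11$. The only way to write $11$ as a sum of four squares is $9+1+1+0$. Hence $w(R)=\pm3$ for some $R\in l$. By the bounds on $w$, we have $w(R)=3$ and $s(R)=21$ if $x=6$, and $w(R)=-3$ and $s(R)=0$ if $x=15$.
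\end{proof}

\begin{proof}[Proof of Theorem \ref{NonExistence}]
We go through the values in Lemma \ref{Integral}. Lemma \ref{Five} excludes $x=5$. It also excludes $x=6$, since we could remove the star given by Lemma \ref{SixFifteen}.

If $x=11$, then the complement of $\cL$ has parameter $6$ and has $10-5w(P)$ lines on each point $P$. Its image under a duality has a multiple of $5$ lines in each plane. By Lemma \ref{Identities}(1), this image is an integral class with parameter $6$, which is impossible.

If $x=0$, then $\cL$ is empty. If $x=1$, then $5w(P)+1\geqslant0$ shows that no weight is negative. By $(*)$ and $|\cL|=21$, the class is a star.

If $x=16$, then $\sum_Pw(P)(w(P)-1)=64-64=0$ by Lemma \ref{Identities}(2), so all weights are $0$ or $1$. Every line then has $1$ or $5$ points of weight $0$, and $w\ne0$. Hence $w=1-\one_H$ for a plane $H$.

If $x=15$, then adding the star $\Star(R)$ given by Lemma \ref{SixFifteen} leads to the previous case. So $w=1-\one_H-4\cdot\one_R$, and $R\notin H$ because $w(R)=-3$.

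The second assertion of the theorem now follows from Lemma \ref{Integral}.
\end{proof}

\section{Uniqueness of the class with $x=7$ in $PG(3,4)$}

We first describe the example of Govaerts and Penttila \cite{GP}. Let $O$ be a {\it hyperoval} in a plane $\pi_0$, that is, a set of six points meeting every line of $\pi_0$ in $0$ or $2$ points. Let $V\notin\pi_0$. The six lines $VP$, $P\in O$, form a cone, which consists of $V$, $O$ and a set $N$ of $18$ further points.
\smallskip

\noindent{\it The set $\cG(V,O)$ consists of the six lines $VP$, $P\in O$, the six lines of $\pi_0$ missing $O$, and the $135$ lines with exactly two points in $N$.}
\smallskip

Consider the function
\begin{equation}\label{Cone}
w=2\text{ on }O,\quad w=0\text{ on }\pi_0\setminus O,\quad w=-1\text{ on }N,\quad w=1\text{ elsewhere}.
\end{equation}
A line of $\pi_0$ has weight $0$ if it misses $O$, and $4$ otherwise. A line on $V$ has weight $0$ if it meets $O$, and $4$ otherwise. Any other line meets the cone in $0$ or $2$ points, as projection from $V$ shows. Its weight is $4$ if it misses the cone or has one point in each of $O$ and $N$, and $0$ if it has two points in $N$. The total weight is $12-18+46=40$. By Lemma \ref{Weights}, the complement of $\cG(V,O)$ is a class with parameter $10$ and weight function (\ref{Cone}). So $\cG(V,O)$ is a class with parameter $7$; in particular, it is non-trivial.

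All these classes are projectively equivalent. Indeed, the six sides of a quadrangle cover $19$ of the $21$ points of its plane, so a hyperoval is determined by any four of its points, and $PGL(4,4)$ is transitive on pairs consisting of a plane quadrangle and a point off its plane.

\begin{theo}\label{Uniqueness}
The weight function of an integral class with parameter $10$ in $PG(3,4)$ has the form $(\ref{Cone})$. Consequently, every class with parameter $7$ in $PG(3,4)$ is some $\cG(V,O)$.
\end{theo}

The second assertion follows from the first, since by Lemma \ref{Integral} a class with parameter $7$ has an integral complement. We prove the first in three lemmas. Let $\cL$ be integral with $x=10$, and now let $O$ denote the set of its points of weight $2$. (For the complement of $\cL$, these are the ``poor'' points of \cite{GMo}.) Since $s(P)=5w(P)+10$, each $P\in O$ lies on exactly one line $l_P\notin\cL$.

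\begin{lemma}\label{Local}
All weights lie in $\{-1,0,1,2\}$, and $O\neq\emptyset$. For $P\in O$:

\quad$(1)$ a plane $\pi\ni P$ has $k_\pi=2$ if $l_P\subset\pi$, and $k_\pi=3$ otherwise;

\quad$(2)$ on any line through $P$, the other four weights are $2,0,0,0$ or are all $\pm1$; on $l_P$ they are $1,-1,-1,-1$.
\end{lemma}
\begin{proof}
From $0\leqslant s(P)\leqslant21$ we get $|w|\leqslant2$. A point of weight $-2$ lies on no line of $\cL$, and adding its star would give an integral class with parameter $11$, contrary to Theorem \ref{NonExistence}. Since $Q(\Sigma)=88>85$, the set $O$ is non-empty.

Statement (1) follows from Lemma \ref{Identities}(1). By Lemma \ref{Identities}(3), every line $l$ on $P$ then has $Q(l)=5\cdot6-22=8$. So the squares of its other four weights add up to $4$. Together with $w(l_P)=0$, this gives Statement (2).
\end{proof}

\begin{lemma}\label{EvenPlane}
The points of even weight form a plane $\pi_0$, and $O$ is a hyperoval in $\pi_0$.
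\end{lemma}
\begin{proof}
We claim that every line $l$ has $0$ or $4$ points of odd weight. By Lemma \ref{Local}, we may assume that $l$ misses $O$, so that its weights lie in $\{-1,0,1\}$. As $w(l)\in\{0,4\}$, the claim can fail only if they are $1,-1,0,0,0$.

In that case every plane $\pi\supset l$ contains a point of weight $-1$, so $Q(\pi)>w(\pi)$. This reads $k_\pi(5-k_\pi)>k_\pi$, so the integer $k_\pi$ is $1$, $2$ or $3$. For these values $k_\pi(5-k_\pi)\geqslant k_\pi+3$. Since $l\notin\cL$, Lemma \ref{Identities}(3) gives
$$2=Q(l)\geqslant10+5\cdot3-22=3,$$
a contradiction.

Thus every line has $1$ or $5$ points of even weight. Odd weights do occur, namely on the lines $l_P$, so the points of even weight form a plane $\pi_0$. A line $l\subset\pi_0$ has $2|l\cap O|=w(l)\in\{0,4\}$. Counting along the five lines of $\pi_0$ on a point of $O$ gives $|O|=6$.
\end{proof}

\begin{lemma}\label{Vertex}
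The six lines $l_P$, $P\in O$, have a common point $V\notin\pi_0$, and $w(V)=1$.
\end{lemma}
\begin{proof}
By Lemma \ref{Local}(2), $l_P\cap\pi_0=\{P\}$. For distinct $P,P'\in O$, the plane $\pi$ spanned by $l_P$ and $P'$ has $k_\pi=2$ by Lemma \ref{Local}(1). The same statement, applied to $P'$, shows that $l_{P'}\subset\pi$. So the six lines meet pairwise. No three of them are coplanar, since no three points of $O$ are collinear. Hence they pass through one point $V$, and $V\notin\pi_0$.

If $w(V)=-1$, then $s(V)=5$. However, the lines $l_P$ are not in $\cL$, and any other line on $V$ misses $O$ and so has weight at most $3$. This gives $s(V)=0$, a contradiction. Hence $w(V)=1$.
\end{proof}

By Lemmas \ref{Local}(2) and \ref{Vertex}, the $18$ points of the lines $l_P$ outside $O\cup\{V\}$ have weight $-1$. The other $46$ points off $\pi_0$ have weights $\pm1$ with sum $40-12+18=46$, so all of them have weight $1$. Thus $w$ has the form (\ref{Cone}), which proves Theorem \ref{Uniqueness}.

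\section{Classes in $PG(n,4)$, $n\geqslant4$}

Let $\cL$ be an integral class in $PG(n,4)$, $n\geqslant4$. By Theorems \ref{NonExistence} and \ref{Uniqueness}, the restriction of $w$ to any solid is of the form (\ref{Trivial}) or (\ref{Cone}). For the first two functions in (\ref{Trivial}), all weights are even. For the other two, and for (\ref{Cone}), the points of even weight form a plane.

\begin{lemma}\label{NoCone}
The set $E$ of points of even weight is a hyperplane or the whole space, and no restriction of $w$ to a solid has the form $(\ref{Cone})$.
\end{lemma}
\begin{proof}
Every line lies in a solid, and so meets $E$ in $1$ or $5$ points. This gives the first assertion. As $\dim E\geqslant n-1\geqslant3$, every point of $E$ lies in a solid contained in $E$, where the only possible weights are $0$ and $4$. Hence no point has weight $2$.
\end{proof}

\begin{theo}\label{Higher}
Every Cameron -- Liebler line class in $PG(n,4)$, $n\geqslant4$, is trivial.
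\end{theo}
\begin{proof}
By Lemma \ref{Integral}, we may assume that the class is integral, and we apply Lemma \ref{NoCone}.

If $E$ is the whole space, then all weights are $0$ or $4$. At most one point has weight $4$, since a line on two such points would have weight at least $8$.

If $E$ is a hyperplane, then every point lies in a solid not contained in $E$. On such a solid, $w$ is one of the last two functions in (\ref{Trivial}). So $w=0$ on $E$ and $w\in\{1,-3\}$ off $E$. At most one point has weight $-3$, since a line on two such points would have negative weight.

In both cases $w$ is one of the functions (\ref{Trivial}).
\end{proof}

Theorems \ref{NonExistence}, \ref{Uniqueness} and \ref{Higher} together are the classification stated in the Introduction.
\medskip

We end with a remark. Filmus and Ihringer \cite{FI} extended the classification from lines to subspaces of higher dimension by an induction which, for $q=4$, starts from the theorem of \cite{GMo}. The proof above supplies that starting point as well.

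\end{document}
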